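# Pair supersolids from zero-point motion in flat-band Creutz lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive bosons in the flat band of the Creutz ladder move only in pairs, and numerical work near two atoms per unit cell indicates that these pairs can form a supersolid. We study the same lowest-band Hamiltonian, and its extension to $d$ dimensions, at high density, where mean-field theory cannot decide between uniform and modulated states. We prove that zero-point motion selects a fully developed period-two density wave in every dimension, including the ladder itself. For $d\ge2$ we prove that the density wave coexists with true off-diagonal long-range order of pairs, although single-particle coherence vanishes. Both order parameters are determined to leading order in the density, uniformly in the system size.

*Introduction.* Ladders with complex tunnelling amplitudes can now be built with cold atoms [1]. This brings within reach lattices whose bands are all flat, of which the Creutz ladder [2] is the simplest. There, local parity symmetries immobilise single atoms [3], but on-site repulsion lets pairs tunnel and produces a pair Luttinger liquid at low density [4,5]. Flannigan and Daley [6] followed the lowest-band model to about two atoms per unit cell. They found numerically a pair supersolid, in which density-wave order coexists with algebraic pair correlations. Exact diagonalisation and Gaussian states have since been applied to a wider family of such chains [7]. The evidence for the pair supersolid remains numerical and one-dimensional. It leaves open whether the density wave persists at high density, and whether it can coexist with a true pair condensate.

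In this work we answer both questions rigorously. The density wave arises through order by disorder [8], a mechanism also proposed for bosons on the dice lattice [9]. The rigorous theory of Ref. [10] needs reflection positivity and positive temperature, and that of Ref. [11] needs a classical model that already has costly domain walls. We use instead local energy inequalities that resolve the zero-point energy.

For condensation we average over unpredictable paths [12–14] and make detours around rare obstacles, following the strategy used for the dilute hard-sphere gas in Ref. [15]. The additional difficulties here are that all motion is induced by the interaction, and that pairs must cross an almost empty sublattice.

*Model.* Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L$ even. On each bond $e=(x,y)$, oriented in the positive direction, place two sites with boson operators $a_e,b_e$. The modes

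$$
W_x=\frac1{2\sqrt d}\Big[\sum_{e=(x,\cdot)}(a_e+b_e)-i\sum_{e=(\cdot,x)}(a_e-b_e)\Big]
$$

are orthonormal. The finite-range hopping Hamiltonian $2J\hat N-4J\sum_xW_x^\dagger W_x$ therefore has only flat bands, at $\pm2J$. For $d=1$ it is the Creutz ladder, up to a gauge transformation.

We add an on-site repulsion $U$ and project onto the lowest band, as was done for the phase diagram of Ref. [6]. The projection replaces $a_e$ and $b_e$ by $(W_x\pm iW_y)/(2\sqrt d)$. Let $\mu$ be the chemical potential measured from this band. In units of $U/16d^2$, and up to a constant,

$$
H=\sum_eh_e,\qquad h_e=I_e^2+g_e^2, \tag{1}
$$

where

$$
I_e=i(W_x^\dagger W_y-W_y^\dagger W_x),\qquad g_e=n_x+n_y-R,\qquad R=1+4d\mu/U,
$$

and $n_x=W_x^\dagger W_x$. The pair tunnelling is contained in

$$
I_e^2=T_e-O_e,\qquad T_e=2n_xn_y+n_x+n_y,\qquad O_e=W_x^{\dagger2}W_y^2+\mathrm{h.c.}
$$

The total number $N$ and all parities $(-1)^{n_x}$ are conserved. By a ground state we mean a minimiser of $H$ on Fock space with definite $N$ and definite parities. Such states span the ground space.

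*Order from zero-point motion.* For real classical amplitudes $I_e=0$. The classical energy then vanishes whenever the two sublattice densities add up to $R$, however they are divided.

Quantum fluctuations lift this degeneracy. A site with occupation $0\le n\le R$ carries a zero-point energy of order $\sqrt{n(R-n)}$, up to errors of order $R^{2/3}$ (see Appendix A). This favours the two patterns with one sublattice almost empty. It does not by itself imply long-range order, since widely spaced domain walls cost little energy per site.

*Phase diagram at high density.* Write $\rho=N/|\Lambda|$, and let $(-1)^{\mathbf r}$ be the sublattice parity of a displacement $\mathbf r$. Define

$$
C_n(\mathbf r)=\frac1{|\Lambda|}\sum_x\langle(n_x-\rho)(n_{x+\mathbf r}-\rho)\rangle,\qquad
C_P(\mathbf r)=\frac1{|\Lambda|}\sum_x\langle W_x^{\dagger2}W_{x+\mathbf r}^2\rangle .
$$

**Theorem.** *For each $d\ge1$ there are constants $R_0$ and $C$ such that the following hold for all $R\ge R_0$, all even $L\ge R$, every ground state and every $\mathbf r$.*

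*(a) $\langle W_x^\dagger W_y\rangle=0$ for $x\ne y$, and $|\rho-R/2|\le CR^{1/3}$.*

*(b) There is density-wave order:*

$$
|C_n(\mathbf r)-(-1)^{\mathbf r}\rho^2|\le C\rho^{5/3}.
$$

*(c) If $d\ge2$, there is also pair condensation:*

$$
\big|C_P(\mathbf r)-[1+(-1)^{\mathbf r}]\rho^2\big|\le\varepsilon(R)\,\rho^2,
$$

*where $\varepsilon(R)$ depends only on $R$ and $d$, and tends to zero as $R\to\infty$.*

The bounds are uniform in $L$ and $\mathbf r$, so they survive the thermodynamic limit at fixed $\mu$. No commensurability is assumed.

In the ladder, the order parameter $O_{DW}$ of Ref. [6] is thus $\rho^2[1+O(\rho^{-1/3})]$. In particular, the uniform pair liquid cannot return at large $\mu$. For $d\ge2$, the ratio $C_P(\mathbf r)/C_P(0)$ is close to one at all even displacements, so the pair condensation is asymptotically complete.

Part (a) is proved in Appendix A, part (b) in Appendices B–D, and part (c) in Appendices E and F.

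*Experimental signatures.* In the lowest band $a_eb_e=(W_x^2+W_y^2)/4d$. For $d\ge2$, the spatially averaged correlator $\langle a_e^\dagger b_e^\dagger a_{e'}b_{e'}\rangle$ therefore equals $(\rho/2d)^2[1+o(1)]$ at every separation. This is the square of the density per physical site. In contrast, $\langle a_e^\dagger a_{e'}\rangle=0$ for disjoint bonds.

The density wave appears in the rung coherence $a_e^\dagger b_e+\mathrm{h.c.}=(n_x-n_y)/2d$. As at low filling [5], it is a bond order of the physical atoms.

*Conclusion.* In the lowest band of the Creutz lattice, on-site repulsion alone produces a pair supersolid at all sufficiently large chemical potentials for $d\ge2$. In the ladder we have proved the density order, but not the algebraic decay of pair correlations. The theorem concerns ground states of the projected Hamiltonian (1), which describes the regime $U\rho\ll J$. We have not estimated $R_0$, so we make no claim at the densities simulated in Ref. [6].

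## Appendix A: Zero-Point Energy

Throughout, $R$ is large and $E_0$ is the ground-state energy. Positive constants $c,C$ depend only on $d$ unless stated otherwise.

Put $\nu_x=\min(n_x,R)$. Let $v_x^+=R-\nu_x$ on even sites and $v_x^+=\nu_x$ on odd sites, and let $v_x^-=R-v_x^+$. The two staggered patterns are $v^+\equiv0$ and $v^-\equiv0$. On a bond, $|v_x^\pm-v_y^\pm|\le|g_e|$ and $n_x-\nu_x\le|g_e|$. Define

$$
u_x=\min(\nu_x,R-\nu_x),\qquad D_x=\sqrt{Ru_x}+\sum_{e\ni x}g_e^2+R^{2/3}.
$$

Both $T_e-O_e$ and $T_e+O_e$ are squares of Hermitian operators, and $n_xn_y\le Ru_x+R|g_e|+g_e^2$. Hence

$$
\pm O_e\le T_e\le CRD_x\qquad(x\in e). \tag{A1}
$$

**Lemma 1.** $D_y\le C\big(\sum_{e\ni y}h_e+R^{2/3}\big)$.

*Proof.* Choose distinct neighbours $x,z$ of $y$. Fix $N'=n_x+n_y$ and all other occupations. For a wave function $f$ of $n=n_y$,

$$
|(I_{xy}f)(n)|=|a_nf(n+1)-a_{n-1}f(n-1)|,\qquad a_n=\sqrt{(n+1)(N'-n)}.
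$$

In the range $\min(n,N'-n)\ge CN'^{1/3}$, the length $\sqrt{a_n}$ is a small fraction of $\min(n,N'-n)$. Tile this range by intervals on which $a_n$ is comparable to a single value $a$, each of length $w$ comparable to $\sqrt a$. Within an interval, products of the ratios $(a_n/a_{n-1})^{\pm1}$ are bounded. Iteration and Cauchy–Schwarz give, for $n,n'$ of equal parity,

$$
|f(n)|^2\le C|f(n')|^2+Cwa^{-2}\sum|I_{xy}f|^2,
$$

with the sum over the interval.

Since $g_{yz}=n+\text{const}$, a fixed fraction of the $n'$ of either parity have $|g_{yz}|\ge cw$. Averaging over these and summing over $n$ gives

$$
a\sum|f|^2\le C\sum\big(g_{yz}^2|f|^2+|I_{xy}f|^2\big).
$$

Outside the tiled range $\sqrt{n_xn_y}\le CN'^{2/3}$. Therefore $\sqrt{n_xn_y}\le C(I_{xy}^2+g_{yz}^2+N'^{2/3})$. The lemma follows from $N'\le R+|g_{xy}|$, $Ru_y\le2n_xn_y+2R|g_{xy}|$ and $\sqrt{R|g|}\le g^2+R^{2/3}$. ∎

For a matching upper bound write $W=(q+ip)/\sqrt2$. For a number $\nu\in[0,R]$, let $\phi_\nu$ be the squeezed state with

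$$
\langle q\rangle=\sqrt{2\nu},\quad \langle p\rangle=0,\quad \operatorname{Var}q=\frac1{2\zeta},\quad\langle p^2\rangle=\frac\zeta2,\qquad \zeta^2=\frac{\nu+R^{1/3}}{R-\nu+R^{1/3}}.
$$

With $u=\min(\nu,R-\nu)$ we have $\zeta^{\pm1}\le2R^{1/3}$, and both $\nu/\zeta$ and $(R-\nu)\zeta$ are at most $C(\sqrt{Ru}+R^{2/3})$. Also $\langle(n-\nu)^2\rangle\le C(\nu/\zeta+\zeta^2+\zeta^{-2})$.

In a product state, $\langle I_e^2\rangle\le2\langle q_x^2\rangle\langle p_y^2\rangle+2\langle p_x^2\rangle\langle q_y^2\rangle$. Using $\nu_x\le R-\nu_y+|\nu_x+\nu_y-R|$, we find in the state $\phi_{\nu_x}\otimes\phi_{\nu_y}$ that

$$
\langle h_e\rangle\le C\big[(\nu_x+\nu_y-R)^2+\sqrt{Ru_x}+\sqrt{Ru_y}+R^{2/3}\big]. \tag{A2}
$$

A staggered pattern thus gives $E_0\le CR^{2/3}|\Lambda|$. By Lemma 1, every ground state satisfies

$$
\sum_x\langle D_x\rangle\le CR^{2/3}|\Lambda|. \tag{A3}
$$

The bond average of $g_e$ is $2\rho-R$, so (A3) and parity conservation prove part (a).

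## Appendix B: Local Energy Inequalities

Take any state and a set $X$ of sites. Let $\partial X$ be the sites outside $X$ with a neighbour in $X$. We build a trial state in three steps.

1. Measure $n_x$ on $X$. On each site of $\partial X$ make the coherent-state measurement $\pi^{-1}|z\rangle\langle z|\,d^2z$.
2. Put each $y\in\partial X$ in the coherent state $|z_y\rangle$ given by its outcome. Put $X$ in a product state, which may depend on the outcomes.
3. On each bond from $X$ to $y\in\partial X$, replace $W_y$ by $e^{-i\arg z_y}W_y$ in $h_e$, so that the bond sees the real amplitude $|z_y|$.

The off-diagonal matrix elements of $H$ are non-positive, and step 3 changes only their phases. Taking the modulus of a wave function shows that the modified Hamiltonian is still at least $E_0$. The mean energy after the procedure is therefore at least $E_0$.

Given $n_y$, the variable $|z_y|^2$ has mean and variance $n_y+1$. On average, steps 1 and 2 add an independent complex Gaussian of unit variance to $W_y$. This raises $\langle h_e\rangle$ by at most $C\langle n_y+n_{y'}+1\rangle$ on a bond $(y,y')$ that meets $\partial X$ but not $X$. Other bonds outside $X$ are unaffected.

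Define

$$
n_x^*=\max\Big(0,\;R-\frac1{2d}\sum_{y\sim x}n_y\Big),\qquad Q_x=(n_x-n_x^*)^2.
$$

**Lemma 2.** For every $S\subset\Lambda$, $\;\sum_{x\in S}Q_x\le C(H-E_0+R|S|)$.

*Proof.* First let the points of $S$ be at mutual distance at least 3, and take $X=S$. Put $x$ in the coherent state of amplitude $\sqrt\nu$, where $\nu\in[0,R]$ minimises $\sum_{y\sim x}(\nu+|z_y|^2-R)^2$. Each bond at $x$ then has energy $(\nu+|z_y|^2-R)^2+2(\nu+|z_y|^2)$.

Comparison with the choice $\nu=n_x^*$ bounds the mean energy of these bonds by the expectation of

$$
\sum_{y\sim x}\big[(n_x^*+n_y-R)^2+C(R+n_y)\big]\le\sum_{e\ni x}g_e^2-Q_x+C\sum_{y\sim x}(R+n_y).
$$

Moreover $n_y\le R+\sqrt{Q_y}\le2R+Q_y/R$. Splitting a general $S$ into boundedly many separated sets gives

$$
\sum_SQ_x\le C(H-E_0+R|S|)+\frac CR\sum_{S_2}Q_x,
$$

where $S_k$ is the $k$-neighbourhood of $S$. Iterate this inequality, using $|S_{2k}|\le(4k+1)^d|S|$. ∎

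In particular,

$$
\sum_{x\in S}n_x\le C(H-E_0+R|S|),\qquad\sum_{e\cap S\neq\emptyset}T_e\le C(H-E_0+R^2|S|). \tag{B1}
$$

The next inequality removes domain walls. It combines Dobrushin's translation of domains [16] with De Giorgi's averaging over cuts.

Let $\ell=\lceil\sqrt R\rceil$ and $b=K\ell$, with a fixed integer $K\ge4$. Cut each coordinate circle into intervals of between $b$ and $2b$ sites, and call their products *blocks*. Give each block a label $s\in\{+,-,0\}$, such that no $+$ block shares a face with a $-$ block. Let $X_0$ be the union of the $0$ blocks. Let $X_1$ be the union of the other blocks that share at least a corner with one of them, so that $|X_1|\le C|X_0|$.

**Lemma 3.** With $C$ independent of $K$,

$$
\sum_{X_0}D_x\le C\Big[H-E_0+\frac1K\sum_{X_1}\big(D_x+\sqrt{Rv_x^s}\big)+R^{5/6}|X_0|\Big].
$$

*Proof.* Let $r(x)$ be the graph distance to $X_0$. Sites with $0<r\le b$ lie in $X_1$. Choose an integer $j\in[2\ell,b]$ and take $X=\{r<j\}$.

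At a site with $0<r(x)<j$, prepare the state $\phi_{\nu'_x}$ whose deviation from the pattern $s$ is $t_xv_x^s$, where

$$
t_x=\max\big(0,\;1-(j-r(x))/\ell\big).
$$

Now discard the sites with $r\le2$. Translate all remaining $-$ sites by one lattice step, together with their states and bond phases. Fill the vacant sites with the squeezed states of the $+$ pattern.

The retained $+$ and $-$ sites were at distance at least 6, so they neither collide nor become neighbours. The translation turns the $-$ pattern into the $+$ pattern, and $t_x=0$ for $r\le\ell$. Every newly formed bond is therefore in the $+$ pattern, and costs at most $CR^{2/3}$.

On the retained bonds inside $X$ we use (A2), with

$$
|t_xv_x^s-t_yv_y^s|\le|g_e|+v_x^s/\ell,\qquad (v_x^s/\ell)^2\le\sqrt{Rv_x^s}.
$$

A bond from $x\in X$ to $y\in\partial X$ has energy at most $C(|z_y|^2+\nu_x'-R)^2+CR^{1/3}(R+|z_y|^2)$. Its mean is at most $C\langle g_e^2+(v_x^s/\ell)^2+R^{4/3}\rangle$. Altogether,

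$$
\sum_{e\cap X\ne\emptyset}h_e\le H-E_0+C\sum_{j-\ell\le r(x)\le j}\big(D_x+\sqrt{Rv_x^s}\big)+CR^{4/3}|\{r=j\}|+CR^{2/3}|X_0|.
$$

Apply Lemma 1 on the left and average over $j$. There are at least $b/2$ values of $j$, and each site enters the sum on the right for at most $\ell+1$ of them. Finally, $R^{4/3}/b\le R^{5/6}$. ∎

## Appendix C: Imaginary-Time Histories

Pair tunnelling connects all configurations with given $N$ and parities, so the ground state $\psi$ can be taken positive in its sector. It defines a stationary ergodic jump process $n(t)$, with probability $\mathbb P$ and expectation $\mathbb E$. A history on $[t_1,t_2]$ has weight

$$
\psi(n(t_1))\,\psi(n(t_2))\;e^{-\int(H_{\rm diag}-E_0)dt}\prod_{\rm jumps}|H_{n'n}|. \tag{C1}
$$

**Lemma 4.** Let $V_t$ be diagonal, and attach a factor $f_t\ge0$ to each possible jump. Let both be piecewise constant in $t$, with $V_t=0$ and $f_t=1$ outside a bounded interval. Form $H_t$ from $H-V_t$ by multiplying each off-diagonal element by its factor. If $(H_t+H_t^\dagger)/2\ge E_0$ for all $t$, then

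$$
\mathbb E\Big[e^{\int V_t\,dt}\prod_{\rm jumps}f_t\Big]\le1.
$$

*Proof.* The left side is the expectation in $\psi$ of a product of contractions $e^{-\Delta t(H_t-E_0)}$. ∎

If the two jump directions on a bond carry factors $e^\lambda$ and $e^{\lambda'}$, the Hermitian part changes by $-\kappa O_e\ge-|\kappa|T_e$, where $\kappa=(e^\lambda+e^{\lambda'})/2-1$.

We also need a version of the boundary-connectivity lemma [17]. Divide space-time into *cells*, indexed by a $d$-dimensional torus times $\mathbb Z$, with the maximum distance. Two cells are *adjacent* if they share a face, and *touch* if their distance is at most one.

Suppose each cell is either good or bad. A *cluster* is a maximal set of bad cells connected by touching. Assume that all clusters are finite. For a cluster $\mathcal C$, let $\overline{\mathcal C}$ be the set of cells touching it, including its own. For a path $\Gamma$ of adjacent cells, put

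$$
Z(\Gamma)=\Gamma\cup\bigcup_{\mathcal C\cap\Gamma\neq\emptyset}\overline{\mathcal C}.
$$

**Lemma 5.**

(i) A sign function on $\overline{\mathcal C}\setminus\mathcal C$ that agrees on adjacent cells extends uniquely to such a function on the whole complement of $\mathcal C$.

(ii) Let $\Gamma$ join two cells at time zero, and suppose no cluster $\mathcal C$ comes within distance $|\mathcal C|$ of either. Then they are joined by a path of adjacent good cells in $Z(\Gamma)$.

*Proof.* (i) Give $\mathcal C$ the sign $-1$, and mark the faces in $\overline{\mathcal C}$ across which the sign changes. An elementary four-cycle that meets $\mathcal C$ lies in $\overline{\mathcal C}$, so every elementary four-cycle crosses an even number of marks. Any loop can be moved away from $\mathcal C$ in the time direction, one four-cycle at a time, so the same holds for every loop.

The marks are thus the sign changes of a global function $s_{\mathcal C}$. Up to an overall sign, it agrees with the given one on the connected set $\overline{\mathcal C}$. The extension is unique because each component of the complement borders $\mathcal C$.

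(ii) Give the sign $+1$ to the cells reachable from the first endpoint through adjacent good cells of $Z(\Gamma)$, and $-1$ to all others. If the second endpoint is not reachable, $\Gamma$ has an odd number of sign changes, each on the boundary of exactly one cluster. For some cluster $\mathcal C$, the function $s_{\mathcal C}$ then differs at the two endpoints.

So $\mathcal C$ meets every path between them. It meets the time-zero layer, and it meets the forward time ray from one endpoint. It therefore comes within distance $|\mathcal C|$ of that endpoint, a contradiction. ∎

We will often use that at most $C^k$ connected sets of $k$ cells contain a given cell.

## Appendix D: Density-Wave Order

Here a cell is a block times an interval $[k/R,(k+1)/R]$. Its action is

$$
\mathcal A=\sum_{x\in\rm block}\Big(\int D_x\,dt+\frac{N_x}R\Big),
$$

where $N_x$ counts the jumps into or out of $x$ in the interval. The cell is good if $\mathcal A\le\theta\ell^d$. We choose $\theta$ small, then $K$ large, and then $R$ large.

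Clusters are almost surely finite. Indeed, by part (a) the sector contains a configuration with $n_x\le1$ on odd sites and $n_x=R+O(R^{1/3})$ on even sites. Staying in it produces a complete time layer of good cells, and by ergodicity this happens at arbitrarily early and late times.

### Signs of good cells

Subdivide the coordinate intervals further, so that blocks split into boxes with sides between $\ell$ and $2\ell$. Consider one box, or two sharing a face, lying in good cells of one time layer. Let $\bar v$ be the mean of $v^+$ on this region. The Poincaré inequality gives

$$
\sum(v_x^+-\bar v)^2\le C\ell^2\sum g_e^2\le CR\sum D_x. \tag{D1}
$$

At some time in the interval, $\sum D_x\le2\theta R\ell^d$. Since $u_x\le D_x$, (D1) then puts $\bar v$ within $C\sqrt\theta R$ of $0$ or $R$. The jumps move $\bar v$ by at most $4\theta R$. Hence, for one sign $\sigma$, the mean of $v^\sigma$ on each of the boxes stays below $R/4$ throughout the closed interval.

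Each good cell thus has a sign $\sigma$, and adjacent good cells have the same sign. By (D1), at most $CR^{-1}\sum D_x$ of its sites have $v_x^\sigma>R/2$. At the other sites $v_x^\sigma=u_x$. At all times in a good cell, therefore,

$$
\sum_{\rm block}\sqrt{Rv_x^\sigma}\le C\sum_{\rm block}D_x. \tag{D2}
$$

### Probability of a cluster

Fix a finite connected set $\mathcal C$ and signs on $\overline{\mathcal C}\setminus\mathcal C$. Consider the event that $\mathcal C$ is a cluster surrounded by these signs. Lemma 5(i) gives a deterministic labelling of every time layer, with label $0$ on $\mathcal C$, to which Lemma 3 applies.

In Lemma 4, give each jump a factor $e^{c/R}$ for each of its ends in $X_0$, and take

$$
V_t=c\sum_{X_0}D_x-\frac1K\sum_{X_1}\big(D_x+\sqrt{Rv_x^s}\big)-R^{5/6}|X_0|.
$$

For small $c$ the hypothesis follows from (A1) and Lemma 3. On our event, (D2) shows that the total exponent is at least

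$$
\big[c\theta-C\theta/K-(2K)^dR^{-1/6}\big]\ell^d|\mathcal C|\ge\tfrac12c\theta\ell^d|\mathcal C|.
$$

There are at most $C^{|\mathcal C|}$ choices of signs. Hence $\mathbb P(\mathcal C\text{ is a cluster})\le e^{-c\ell^d|\mathcal C|}$.

### Correlations

By Lemma 5(ii), any two given cells at time zero are good and have a common sign $\sigma$, except with probability $e^{-c\ell^d}$. This holds whatever their separation. Now

$$
\nu_x-R/2=\sigma(-1)^x(R/2-v_x^\sigma).
$$

By (D2), (A3) and $v\le\sqrt{Rv}$, the expectation of $v_x^\sigma$ on good cells, averaged over $x$ and over the time interval, is at most $CR^{2/3}$. Stationarity then gives

$$
\frac1{|\Lambda|}\sum_x\big\langle(\nu_x-\tfrac R2)(\nu_{x+\mathbf r}-\tfrac R2)\big\rangle=(-1)^{\mathbf r}\frac{R^2}4+O(R^{5/3}).
$$

By (A3), replacing $\nu_x-R/2$ by $n_x-\rho$ costs $O(R^{4/3})$. This proves part (b).

The same estimates show that, for fixed $\xi\in(0,1)$ and uniformly in $L$ and in even $\mathbf r$,

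$$
\frac1{|\Lambda|}\sum_x\mathbb P(n_x\ge\xi R,\ n_{x+\mathbf r}\ge\xi R)\to\frac12\qquad(R\to\infty). \tag{D3}
$$

## Appendix E: Pair Worldlines

### Weights

Let $m_x=\lfloor n_x/2\rfloor$ be the number of pairs. Put $\alpha_x=1/2$ if $n_x$ is even and $\alpha_x=3/2$ if it is odd, so that $n_x(n_x-1)=4m_x(m_x-1+\alpha_x)$. Define

$$
\pi(m)=\prod_x\frac{\alpha_x(\alpha_x+1)\cdots(\alpha_x+m_x-1)}{m_x!}.
$$

Multiply the amplitude of each jump $m\to m'$ by $\sqrt{\pi(m')/\pi(m)}$. These factors telescope, and we compensate for them in the two boundary factors of (C1). A jump $x\to y$ now has amplitude $4m_x(m_y+\alpha_y)$, the rate of the inclusion process [18].

Divide time into *steps* of length $\tau=\vartheta/R$, and label the pairs within each step. A given pair jumps to $y$ either *spontaneously*, with weight $4\alpha_y$, or *helped* by a specified pair at $y$, with weight $4$. In each step, colour every worldline red or blue by an independent fair coin. We single out two kinds of red worldline that help no jump:

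- A *sitter* makes no jump.
- A *courier* follows a shortest path of one or two jumps. Its first jump is spontaneous, and its second jump, if any, is helped by a blue pair.

All other worldlines, with the helping relations among them, form the *environment*. Sitters and couriers have no helping relations with red worldlines, so adding or removing them leaves the environment unchanged.

Let $m_{x,i}$ be the number of worldlines starting at $x$ in step $i$, and let $r_{x,i}$ be the number of sitters among them. Counting labellings gives, for a fixed environment, the weight

$$
w\propto e^{-\int H_{\rm diag}dt}\prod_{x,i}\frac{m_{x,i}!}{r_{x,i}!}\prod_{\text{couriers }\gamma}c(\gamma). \tag{E1}
$$

Here $c(\gamma)=4\alpha_y$ for a path $x\to y$. For a path $x\to y\to z$ with second jump at time $t$, it is $16\alpha_ym_z^{\rm blue}(t)$. Occupations must match between steps.

The reference measure is counting measure for the $r_{x,i}$, and $\sum_j\frac1{j!}\int d\gamma_1\cdots d\gamma_j$ for the couriers. With this measure, integrating over an added courier is the same as summing over the couriers of the resulting history (the Mecke identity).

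### Supply of sitters and couriers

Group the steps into *windows* of $M$ steps. From now on a cell is one site during one window. Put $a=1/(20d)$. A cell is *heavy* if it contains at least $aR$ blue pairs at all times, which is a property of the environment.

Fix an integer $j_0\ge3$. A cell is *good* if the cells touching it satisfy three conditions:

- **(G1)** For any two neighbouring sites and two consecutive windows, one of the sites is heavy in both windows.
- **(G2)** Each heavy cell has at least $aR/4$ sitters in every step.
- **(G3)** Between two heavy cells of one window at graph distance one or two, there are at least $j_0$ couriers in each direction.

Let $B$ be the set of cells that fail these conditions when the thresholds in (G2) and (G3) are doubled.

Call a random set of cells *$p$-sparse* if it contains each finite set $S$ with probability at most $p^{|S|}$. A union of boundedly many $p$-sparse sets, enlarged by a bounded distance, is $Cp^c$-sparse. To see this, assign to each cell of $S$ a nearby member of one of the sets. There are at most $C^{|S|}$ assignments, and each uses at least $c|S|$ distinct members of one set.

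**Lemma 6.** There is $\vartheta>0$, depending only on $d$, with the following property. Given $j_0$ and $p>0$, one can choose $M$ such that $B$ is $p$-sparse for all large $R$.

*Proof.* Fix a small $\delta$, depending only on $d$. Call a cell at $x$ *calm* if:

1. $Q_x\le\delta^2R^2$ at some time in the window;
2. each step has at most $\delta R$ jumps at $x$;
3. at the end of each step, $n_x$ is within $\delta R$ of its value at the start of the window;
4. in each step, among the worldlines at $x$ that neither jump nor help, the numbers of red and blue ones differ by at most $\delta R$.

We bound the probability that one of these conditions fails throughout a set $S$ of cells.

For condition 1, Lemmas 2 and 4 give $\exp[-(c\delta^2R^2-R)M\tau|S|]$.

For condition 2, specify an offending step in each cell and weight its jumps by $e^\lambda$, with $\lambda$ a small constant. Lemma 4 and (B1) give $M^{|S|}\exp[-\lambda R(\delta-C\vartheta)|S|]$. We fix $\vartheta$ so that $C\vartheta<\delta/2$.

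For condition 3, specify the offending time and sign, and weight the jumps in the window up to that time by $e^{\pm\lambda\Delta n_x}$. Now $\kappa\le C\lambda^2$, so the bound is $(2M)^{|S|}\exp[-\lambda R(\delta-C\lambda M\vartheta)|S|]$. We take $\lambda$ small, depending on $M$.

Where conditions 1–3 hold, $m_x\le R$. Hoeffding's inequality for the independent colours bounds the failure of condition 4 by $(2Me^{-c\delta^2R})^{|S|}$.

The cells that are not calm are therefore $e^{-c_MR}$-sparse, with $c_M>0$.

Suppose all cells within distance 6 of a given cell are calm. The nearby occupations then vary by $O(\delta R)$ in time, and satisfy $n_x=n_x^*+O(\delta R)\le R+O(\delta R)$. For neighbours $x,y$ this implies

$$
n_x\ge\frac{R-n_y}{2d}-O(\delta R),\qquad\text{hence}\qquad\max(n_x,n_y)\ge\frac R{4d}-O(\delta R).
$$

By conditions 2 and 4, the numbers of sitters and of blue pairs both equal $n_x/4+O(\delta R)$. For small $\delta$, (G1) and the doubled (G2) follow.

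It remains to count couriers. Let $x,z$ be at graph distance one or two, and let $i$ be a step. Call the triple $(x,z,i)$ *ready* if, throughout the step, both sites have at least $aR/2$ sitters and $aR$ blue pairs, and $n\le2R$ within graph distance 3 of $x$.

Let $\Sigma$ be a set of triples with a common displacement $z-x$. Let $\mathcal E$ be the event that each is ready, has no courier $x\to z$, and has at most $k_0$ couriers $z\to x$.

For each triple in a subset $\Sigma'\subset\Sigma$, replace one sitter at $x$ and one at $z$ by two opposite couriers. This leaves every $m_{x,i}$ unchanged. In (E1), each replacement contributes:

- at least $cR^2$ from the sitters;
- at least $c/R$ from each of the two courier integrals;
- at least $e^{-CR\tau}$ from the diagonal energy.

Each replacement can be undone in at most $k_0+1$ ways. So the image of $\mathcal E$ has probability at least $(c/k_0)^{|\Sigma'|}\mathbb P(\mathcal E)$. Images for different $\Sigma'$ are disjoint, because the couriers $x\to z$ identify $\Sigma'$. Summing over $\Sigma'$ gives

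$$
\mathbb P(\mathcal E)\le(1+c/k_0)^{-|\Sigma|}. \tag{E2}
$$

Next, weight the spontaneous jumps out of $z$ by $e^\lambda$. In the normalisation of (C1), this adds off-diagonal elements of size at most $C\lambda m_z$, whose Hermitian part is bounded by $C\lambda(n_z+2)$. By (B1) and Lemma 4,

$$
\mathbb P(\text{each triple of }\Sigma\text{ has more than }k_0\text{ couriers }z\to x)\le e^{(C-ck_0)|\Sigma|}. \tag{E3}
$$

Split $\Sigma$ according to whether $k_0$ is exceeded, and take the geometric mean of (E2) and (E3) for the two parts. The probability that all triples are ready but have no courier $x\to z$ is then at most $p_0^{|\Sigma|}$, where

$$
p_0=(1+c/k_0)^{-1/2}+e^{(C-ck_0)/2}.
$$

For a large $k_0$ depending only on $d$, we have $p_0<1$.

Hence the cells that are ready in all $M$ steps, but send fewer than $2j_0$ couriers to $z$, form an $M^{2j_0}p_0^{M-2j_0}$-sparse set. This parameter tends to zero as $M\to\infty$. In a calm neighbourhood all pairs of cells in (G3) are ready in every step, and there are boundedly many displacements. ∎

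## Appendix F: Pair Condensation

Let $d\ge2$. Fix $x\ne y$ and a small $\varepsilon>0$, and put $G=\langle W_x^{\dagger2}W_y^2\rangle$. We choose $j_0$, then $M$, and then $R$ large in terms of $\varepsilon$.

We work on finitely many windows around time zero, and let their number tend to infinity at the end. Cells outside this range count as good but not heavy.

### Histories with a source

Extend the weight (E1) to histories in which, at time zero, a pair disappears at $y$ and appears at $x$. If the occupations change from $m$ to $m'$, the total weight of these histories is $\psi(m)\psi(m')\sqrt{\pi(m)/\pi(m')}$.

Let $\chi$ be the indicator that $n_x,n_y\ge(1-\varepsilon)R$ just after time zero. When $\chi=1$, the square root is $1+O(1/R)$, and the matrix element of $W_x^{\dagger2}W_y^2$ is at least $(1-C\varepsilon)R^2$. Thus

$$
\int_{\rm source}w\,\chi\le(1+C\varepsilon)\,G/R^2. \tag{F1}
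$$

### Random paths

Benjamini, Pemantle and Peres [12] constructed a nearest-neighbour process $S_t$ on $\mathbb Z$, with $S_0=0$, such that for some $\beta>1/2$,

$$
\mathbb P(S_{t+k}=s\mid S_0,\dots,S_t)\le Ck^{-\beta}\qquad\text{for all }s\in\mathbb Z,\ t\ge0,\ k\ge1.
$$

Take two independent copies $S,S'$. Let $l\le L/2$ be the largest coordinate distance between $x$ and $y$, say along the first axis. For $0\le t\le l$, put $\hat t=\min(t,l-t)$ and define the cells

$$
z_t=x+\lfloor t(y-x)/l\rfloor+S_{\hat t}\,\mathbf e_2+S'_{\hat t}\,\mathbf e_{\rm time}.
$$

Joining consecutive cells by shortest paths gives a random path $\Gamma$ from $(x,0)$ to $(y,0)$.

For two independent such paths, let $\mathcal O=\sum_{t,t'}2^{-|z_t-z'_{t'}|}$. Condition on the second path, and let $f_k$ collect the terms with $\hat t=k$. The sum of $2^{-|z-z'_{t'}|}$ over $t'$, and over all cells $z$ with a given first coordinate, is bounded. Hence $f_k\le C$, and the mean of $f_{k+k'}$ given $S,S'$ up to time $k$ is at most $Ck'^{-2\beta}$.

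This is summable in $k'$. Expanding the powers of $\mathcal O$ in time order gives $\mathbb E\,\mathcal O^k\le k!\,C^k$. For small $\lambda$ it follows, uniformly in $x,y,L$, that

$$
\mathbb E\,e^{\lambda\mathcal O}\le(1-C\lambda)^{-1}. \tag{F2}
$$

### Moving one pair from $x$ to $y$

Two heavy cells are *linked* if they belong to the same site in consecutive windows, or to the same window at graph distance one or two. A link is *usable* if both ends touch the same good cell of $Z(\Gamma)$.

The *route* of a history is the first self-avoiding path of usable links from $(x,0)$ to $(y,0)$ in a fixed enumeration, if there is one. It depends only on $\Gamma$, on the environment, and on the bad clusters that meet $\Gamma$.

A route exists whenever the end cells are heavy and Lemma 5(ii) supplies a good path inside the time range. Indeed, attach to each good cell the heavy cells of its window at graph distance at most one. These are mutually linked. By (G1) the set is non-empty, and the sets attached to adjacent good cells intersect or are linked.

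A *string* $P$ is a self-avoiding path of links from $(x,0)$ to $(y,0)$, together with one courier for each spatial link. The courier runs in the direction of the path, in one step of the link's window.

To add $P$ to a history, insert its couriers. At each visit to a site, also add one sitter in every step between arrival and departure, or remove one if the departure comes first. The arrival at $x$ and the departure from $y$ are at time zero. This turns an ordinary history $\omega$ into a history $\omega+P$ with a source. Sitter and courier numbers change by at most one, and only in the cells of the path.

For a history $\omega'$ with a source, let $j_{\mathsf a}(\omega')$ count the couriers along a directed spatial link $\mathsf a$. Define

$$
p(P|\omega')=\chi(\omega')\prod_{\mathsf a\in P}\frac1{j_{\mathsf a}(\omega')}
$$

if $P$ follows the route of $\omega'$, and $p(P|\omega')=0$ otherwise. Its sum over strings with couriers in $\omega'$ is at most one. Put

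$$
A(\omega)=\mathbb E_\Gamma\int dP\;p(P|\omega+P)\,\frac{w(\omega+P)}{w(\omega)},
$$

where $\int dP$ sums over paths and integrates over couriers. Define $A'$ in the same way, with strings from $y$ to $x$.

By the Mecke identity and (F1), both $\mathbb EA$ and $\mathbb EA'$ are at most $(1+C\varepsilon)G/R^2$. Let $Y=AA'$. The inequality of arithmetic and geometric means gives $A+A'\ge2\sqrt Y\ge3Y-Y^2$, so

$$
(1+C\varepsilon)\,G/R^2\ge\tfrac12\big(3\,\mathbb EY-\mathbb EY^2\big). \tag{F3}
$$

### The two moments

The moment $\mathbb EY^k$, for $k=1,2$, involves $2k$ independent paths $\Gamma_i$ and strings $P_i$, half in each direction. Their sources cancel, so $\eta=\omega+\sum_iP_i$ is an ordinary history. Write $\omega_i=\omega+P_i$. The Mecke identity gives

$$
\mathbb EY^k=\mathbb E_{\eta,\Gamma}\sum_{P_1,\dots,P_{2k}}\mathcal R\prod_ip(P_i|\omega_i),\qquad
\mathcal R=\frac{\prod_iw(\omega_i)}{w(\omega)^{2k-1}w(\eta)}. \tag{F4}
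$$

The sum runs over strings built from distinct couriers of $\eta$. In a contributing term, (G2) provides of order $R$ sitters along all routes. So $w(\omega)>0$ exactly when $w(\eta)>0$, and the change of variables loses no terms.

We now show that the sum in (F4) is controlled by the encounters between the paths. Let $B^*$ and $\Gamma_i^*$ be the 5-neighbourhoods of $B(\eta)$ and $\Gamma_i$. Let $\mathcal U_i$ be the union of $\Gamma_i^*$ and the clusters of $B^*$ that meet it.

Sitter and courier numbers in $\omega_i$ and $\eta$ differ by at most 3, so all bad cells of $\omega_i$ lie in $B(\eta)$. Consequently $\mathcal U_i$ contains the route of $P_i$ and its 3-neighbourhood. That route is determined by which cells of $\mathcal U_i$ are bad in $\omega_i$. Three estimates follow.

*Weights.* The factors $c(\gamma)$ cancel in $\mathcal R$, as do the factorials in cells visited by only one route. In a shared cell, the second differences of $\log(m!/r!)$ are $O(1/R)$ per step. Since $H_{\rm diag}$ is a quadratic polynomial with nearest-neighbour couplings, only its cross terms between different strings survive. Hence

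$$
|\log\mathcal R|\le\frac{CM}R\sum_{i<i'}|\mathcal U_i\cap\mathcal U_{i'}|.
$$

*Couriers.* Fix the routes. Suppose $h$ of them use a directed link that carries $j$ couriers in $\eta$. Summing the factors $1/j_{\mathsf a}(\omega_i)$ over the choices of couriers gives

$$
\frac{j(j-1)\cdots(j-h+1)}{(j-h+1)^h}.
$$

This equals one for $h=1$, and by (G3) it always lies in $[1,e^{C/j_0}]$.

*Routes.* A cell can be bad in exactly one of $\omega_i$ and $\eta$ only if it lies in $B(\eta)\cap\mathcal U_{i'}$ for some $i'\ne i$. The number of possible collections of routes is therefore at most $\prod_{i<i'}4^{|B^*\cap\,\mathcal U_i\cap\,\mathcal U_{i'}|}$. If all these intersections are empty, the routes are those of $\eta$ itself, for every choice of couriers.

Let $\mathcal S_{ii'}$ be the union of the clusters of $B^*$ that meet both $\Gamma_i^*$ and $\Gamma_{i'}^*$. With $\varepsilon_1=C(1/j_0+M/R)\le1/2$, put

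$$
\Phi=\sum_{i<i'}\big(\varepsilon_1|\Gamma_i^*\cap\Gamma_{i'}^*|+2|\mathcal S_{ii'}|\big).
$$

The three estimates show that the sum in (F4) is at most $e^\Phi$. It vanishes unless $n_x,n_y\ge(1-2\varepsilon)R$ at time zero in $\eta$.

Conversely, the sum is at least $1-\Phi$ if $n_x,n_y\ge(1-\varepsilon/2)R$ and the routes of $\eta$ exist. Indeed, it is at least $e^{-\Phi}$ when all $\mathcal S_{ii'}$ are empty, and otherwise $\Phi\ge2$.

By Lemma 6, $B^*$ is $\varepsilon_2$-sparse, with $\varepsilon_2$ as small as we wish. For fixed paths, a sum over families of disjoint connected sets gives

$$
\mathbb E_\eta\,e^{12|\mathcal S_{12}|}\le\exp\sum_{\mathcal C}(\varepsilon_2e^{12})^{|\mathcal C|}\le e^{C\varepsilon_2\mathcal O},
$$

where $\mathcal C$ runs over connected sets meeting both $\Gamma_1^*$ and $\Gamma_2^*$. The last step uses that a connected set containing $z$ and $z'$ has more than $|z-z'|$ cells. Also $|\Gamma_1^*\cap\Gamma_2^*|\le C\mathcal O$. Hölder's inequality over the at most six pairs, together with (F2), now gives

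$$
\mathbb E\,e^\Phi\le1+C(\varepsilon_1+\varepsilon_2)\le1+\varepsilon.
$$

The hypothesis of Lemma 5(ii) fails with probability at most $C\varepsilon_2$. The probability that $\mathcal U_i$ leaves the time range vanishes as that range grows. A calm cell with $n\ge R/2$ is heavy. So the event that $n_x,n_y\ge R/2$ but a route is missing has probability at most $\varepsilon$. We conclude that

$$
\mathbb EY\ge\mathbb P\big(n_x,n_y\ge(1-\tfrac\varepsilon2)R\big)-2\varepsilon,\qquad
\mathbb EY^2\le\mathbb P\big(n_x,n_y\ge(1-2\varepsilon)R\big)+\varepsilon. \tag{F5}
$$

### The pair correlation function

Take $y=x+\mathbf r$ with $\mathbf r\neq0$ even, and average over $x$. Equations (F3), (F5) and (D3) give

$$
C_P(\mathbf r)\ge(\tfrac12-C\varepsilon)R^2\ge(2-C\varepsilon)\rho^2.
$$

The first inequality in (A1) holds for any two distinct sites. With the positivity of $\psi$, it gives for every $\mathbf r\ne0$

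$$
0\le C_P(\mathbf r)\le\rho^2+C_n(\mathbf r)+\rho .
$$

Finally, $C_P(0)=\rho^2+C_n(0)-\rho$. Together with part (b), these relations prove part (c). ∎
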